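\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\tS}{\tilde S}
\newcommand{\tA}{\tilde A}
\newcommand{\tH}{\tilde H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF THE INDEX FORMULAS\\[0.5em]
FOR MANIFOLDS WITH METRIC HORNS}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lesch and Peyerimhoff classified the closed extensions of the Spin--Dirac,
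Gau{\ss}--Bonnet and Signature operators on manifolds with metric horns,
showed that they are Fredholm, and computed the index for the first two
operators. We give a short proof of these results. A weighted integration by
parts replaces the construction of parametrices, and the index is read off
from the Atiyah--Patodi--Singer theorem on the truncated manifold. The same
argument gives Br\"uning's formula for the Signature operator.
\end{abstract}

\section{Introduction}

On a closed manifold, a first order elliptic operator $D$ has just one closed
extension in $L^2$, and this extension is Fredholm. On a singular manifold
one has to determine the extensions between $D_{\min}$ and $D_{\max}$, decide
whether they are Fredholm, and compute their indices. We consider these
questions for manifolds with \emph{metric horns}. Such a manifold $M$, of
dimension $m=n+1$, consists of a compact part with boundary $N$ and an end
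$U\cong(0,\epsilon]\times N$ with metric
\[
 g=dx^2+h(x)^2g_N,\qquad h(x)=x^\alpha,\quad \alpha>1 .
\]
Lesch and Peyerimhoff \cite{LP} proved that all closed extensions of the
three geometric operators are Fredholm, and that
\[
 \cD(D_{\max})/\cD(D_{\min})\cong
 \begin{cases}
 \ker D_N&\text{for the Spin--Dirac operator ($m$ even)},\\
 \cH^{n/2}(N)&\text{for the Gau{\ss}--Bonnet operator ($m$ odd)},\\
 \{0\}&\text{for the Gau{\ss}--Bonnet operator ($m$ even)},\\
 \{0\}&\text{for the Signature operator}.
 \end{cases}
\]
For even $m$ and subspaces $W\subset\ker D_N$ they obtained
\begin{align*}
 \ind D^+_W&=\int_M\hat A-\tfrac12\,\eta(D_N)+\dim W-\tfrac12\dim\ker D_N,\\
 \ind D_{\rm GB}&=\int_Me+\frac12\Bigl(\sum_{j<m/2}(-1)^jb_j(N)
                 -\sum_{j\ge m/2}(-1)^jb_j(N)\Bigr).
\end{align*}
They also stated the formula $\ind D_{\rm S}=\int_ML_k-\eta(N)$ for $m=4k$,
which their method does not reach. It is due to Br\"uning \cite{Br}.

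We prove all of these statements by one argument. Section 2 fixes the class
of operators. In Section 3 we pair the equation $Du=f$ with $\sigma u$, where
$\sigma$ is the sign of the tangential operator, and integrate by parts
against the weight $x/(x^2+\tau^2)$. This shows that $u/x\in L^2$, apart from
finitely many components which solve explicit scalar equations. The
classification and the Fredholm property follow for the whole abstract class
of operators in \cite{LP}. In Section 4 we observe that, once a perturbation
has been removed, a solution continues square integrably into the horn
exactly when it satisfies a spectral boundary condition on a cross section.
This gives a single index formula, which Sections 5 and 6 evaluate.

Besides interior elliptic regularity and basic functional analysis, we use
only the normal forms of the geometric operators on a warped product and the
Atiyah--Patodi--Singer theorem for compact manifolds with product boundary.
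In particular, none of the analytic results of \cite{LP} or of the theory of
conic singularities is assumed.

We add some historical remarks. Analysis on cones and horns goes back to
Cheeger \cite{Che1,Che2}. The conic index problem was solved by Cheeger,
Chou \cite{Chou}, and Br\"uning and Seeley \cite{BS}. The proof in \cite{LP}
builds on this work. It constructs boundary parametrices, proves that a
deformation of the horn into a cone is continuous in the gap topology of
\cite{CL}, and then applies the conic index theorems. For the
Gau{\ss}--Bonnet operator it uses Cheeger's $L^2$-cohomology in place of the
deformation. According to \cite{LP}, Br\"uning's approach rests on heat trace
asymptotics on the horn together with their classification. For the
Spin--Dirac operator with $\ker D_N=0$, Moroianu \cite{Mo} gave a short
argument based on conformal covariance, the fibred cusp calculus and
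Vaillant's index formula. Liu \cite{Liu} uses heat kernels to treat
non-isolated horns, for invertible boundary families and, when the exponent
is at least $3$, for the Signature operator.

Several of our ingredients are borrowed. The map $\Phi$ and the
parametrization of extensions come from \cite{BS}. The splitting
$H\oplus\tH$, the removal of $\tA$ along a line segment, and the computation
of connection forms in Lemma \ref{forms} are as in \cite{LP}. Indefinite
forms such as $\la\sigma u,u\ra$ are the classical Lyapunov functions for
exponential dichotomies \cite{DK}, and regularizing a singular weight is a
standard device. Matching solutions on an end with a spectral boundary
condition is the idea of \cite[Proposition (3.11)]{APS}. Related reductions
to boundary value problems appear in \cite{BBC} for complete manifolds and in
\cite{AG} for edges. Our contribution is to show that these elementary
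devices suffice for the full theorem.

\bigskip\noindent{\bf List of Notations}

\medskip\noindent
\begin{tabular}{lp{11.3cm}}
$D^t$, $D^*$&formal adjoint, Hilbert space adjoint\\
$D_{\min}$, $D_{\max}$&closure of $D|C_0^\infty$, adjoint of $D^t|C_0^\infty$\\
$\cD(\cdot)$&domain, equipped with the graph norm\\
$M_r$&the compact manifold $M\setminus\bigl((0,r)\times N\bigr)$, $0<r\le\epsilon$\\
$\la\cdot,\cdot\ra$, $|\cdot|$&$L^2$ inner product and norm on the cross section\\
$(\cdot,\cdot)$, $\|\cdot\|$&$L^2$ inner product and norm on $M$ or on an interval\\
$\cH^j(N)$, $b_j(N)$&harmonic $j$-forms and Betti numbers of $N$\\
$\eta(B)$&eta invariant of the operator $B$
\end{tabular}

\section{A class of singular first order operators}

Let $D$ be a first order elliptic operator between Hermitian bundles $E,F$
over $M$. We assume a unitary separation of variables: smooth isomorphisms of
$E|U$ and $F|U$ with the pull-back of a Hermitian bundle $G\to N$ identify
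$L^2(E|U)$ and $L^2(F|U)$ with $L^2((0,\epsilon),L^2(G))$. With respect to an
orthogonal splitting $L^2(G)=H\oplus\tH$ we require
\begin{equation}\label{nf}
 D|U=\Bigl(\frac d{dx}+p(x)S\Bigr)\oplus
     \Bigl(\frac d{dx}+q(x)\tS+\frac1x\tA(x)\Bigr),
\end{equation}
with the following properties.
\begin{itemize}
\item[(A1)] $S$ and $\tS$ are self-adjoint, $\cD(S)\oplus\cD(\tS)=H^1(G)$,
 and $\ker\tS=0$. In particular both spectra are discrete.
\item[(A2)] $p\ge0$ and $q>0$ are smooth on $(0,\epsilon]$, $p(x)=\alpha/x$
 near $0$ for some $\alpha\ge1$, and $xq(x)\to\infty$ as $x\to0$.
\item[(A3)] $|\tA(x)v|+|\tA(x)^*v|\le C|\tS v|$ for all $x$ and all
 $v\in\cD(\tS)$.
\end{itemize}
This includes the relaxed hypotheses of \cite[Section 3]{LP}. The operator
$-D^t$ is of the same type, with $-S,-\tS,-\tA^*$ in place of $S,\tS,\tA$.
We put $H=H_-\oplus H_0\oplus H_+$ and $\tH=\tH_-\oplus\tH_+$, where
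\[
 H_0=\bigoplus_{|\alpha s|<1/2}\ker(S-s),\qquad
 H_\pm=\bigoplus_{\pm\alpha s\ge1/2}\ker(S-s),\qquad
 \tH_\pm=\bigoplus_{\pm s>0}\ker(\tS-s).
\]
The finite dimensional space $H_0$ is called $H_{1/2\alpha}$ in \cite{LP}.

By interior regularity, $\cD(D_{\max})$ embeds continuously into
$H^1_{\rm loc}$. Thus an element $u$ is, on $U$, a locally absolutely
continuous function of $x$ with values in $L^2(G)$, and $u(x)\in H^1(G)$ for
almost every $x$. For $H^1$-sections over $M_r$ we have Green's formula
\begin{equation}\label{green}
 (Du,v)_{M_r}-(u,D^tv)_{M_r}=-\la u(r),v(r)\ra .
\end{equation}
These facts persist if we add to a differential operator a measurable,
locally bounded family of bounded operators on $L^2(G)$. We admit such terms
in $D$, so that $\tA$ may be cut off in Section 4.

We turn to the geometric operators. For every warping function $h$,
separation of variables gives
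\begin{equation}\label{geo}
 D|U\cong\frac d{dx}+\frac{h'}hA+\frac1hB ,
\end{equation}
with $A$ and $B$ independent of $h$. See \cite{Chou} and
\cite[Section 5]{BS}. Our sign and orientation conventions are those of
\cite{APS,LP}. We also list the local index density $\omega$ of each operator.

\begin{description}
\item[Spin--Dirac operator] Here $M$ is spin, $m$ is even and $D=D^+$. Then
 $A=0$, $B=D_N$ is the Spin--Dirac operator of $N$, and $\omega=\hat A$.
\item[Gau{\ss}--Bonnet operator] Here $D_{\rm GB}=d+d^t$ maps even to odd
 forms. Then $G=\Lambda^*T^*N$, $A=(-1)^j(j-\frac n2)$ on $j$-forms, and
 $B=d_N+d_N^t$. The density $\omega=e$ is the Euler density, which is zero
 for odd $m$. No orientation is needed.
\item[Signature operator] Here $M$ is oriented and $m=4k$. Then
 $G=\Lambda^*T^*N$, and on $j$-forms
 \[
  A=\tfrac n2-j,\qquad
  B=(-1)^{k+1+[(j+1)/2]}\bigl((-1)^j{*}d_N-d_N{*}\bigr).
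 \]
 One has $B^2=\Delta_N$, and $\omega=L_k$ is Hirzebruch's $L$-form.
\end{description}

In each case $B$ is self-adjoint and elliptic, and $A$ is a self-adjoint
bundle endomorphism which preserves $\ker B$. Let $h$ be nondecreasing and
equal to $x^\alpha$ near $0$, with $\alpha>1$. Then (A1)--(A3) hold for
\[
 H=\ker B,\quad S=A|H,\quad \tS=B|\tH,\quad
 p=h'/h,\quad q=1/h,\quad \tA=xp\,A|\tH,
\]
and $\tA$ is uniformly bounded. The eigenvalues of $A$ lie in
$\frac12\mathbb Z$. Hence $H_0=\ker S$, and $H_\pm$ are the positive and
negative subspaces of $S$.

The cross section $N$ need not be connected, and different horns may have
different exponents. In that case all arguments on $U$ apply to each horn
separately, and the spaces above are direct sums over the horns.

\section{The $L^2$-closed extensions}

The following inequality of Hardy type is the main estimate of the paper. It
assumes no boundary condition at $0$, so it applies directly to the maximal
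domain.

\begin{lemma}\label{hardy}
Let $\sigma$ be a unitary self-adjoint operator on a Hilbert space
$\mathcal K$, and let $K>\frac12$. Suppose that
$u,f\in L^2((0,r),\mathcal K)$, that $u$ is locally absolutely continuous on
$(0,r]$, and that
\begin{equation}\label{coercive}
 \RE\la\sigma u,f-u'\ra\ge\frac Kx\,|u|^2\qquad\text{almost everywhere}.
\end{equation}
Then $u/x\in L^2((0,r),\mathcal K)$.
\end{lemma}

\begin{proof}
For $\tau>0$ put
\[
 w(x)=\frac x{x^2+\tau^2},\qquad I_\tau=\int_0^r\frac wx\,|u|^2\,dx<\infty .
\]
Then $|w'|\le w/x$ and $w^2\le w/x$. We multiply \eqref{coercive} by $w$ and
integrate by parts over $(\rho,r)$, using
$2\RE\la\sigma u,u'\ra=\la\sigma u,u\ra'$. With the Cauchy--Schwarz
inequality this gives
\[
 \Bigl(K-\frac12\Bigr)\int_\rho^r\frac wx\,|u|^2\,dx
 \le I_\tau^{1/2}\|f\|+\frac{|u(r)|^2}{2r}+\frac{\rho\,|u(\rho)|^2}{2\tau^2}.
\]
Since $u\in L^2$, the last term tends to $0$ along a sequence $\rho\to0$.
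Thus $(K-\frac12)I_\tau\le I_\tau^{1/2}\|f\|+|u(r)|^2/2r$, and $I_\tau$ is
bounded independently of $\tau$. Monotone convergence as $\tau\to0$ finishes
the proof.
\end{proof}

We write $\tilde u$ and $u_0$ for the components of $u|U$ in $\tH$ and $H_0$.

\begin{prop}\label{asym}
Let $u\in\cD(D_{\max})$. Then $\tilde u/x\in L^2(U)$, the limit
$\Phi u:=\lim_{x\to0}x^{\alpha S}u_0(x)$ exists, and
\begin{equation}\label{exp}
 x^{-\gamma}\bigl(u-x^{-\alpha S}\Phi u\bigr)\in L^2(U)
 \qquad\text{for all }\gamma<1 .
\end{equation}
The map $\Phi:\cD(D_{\max})\to H_0$ is onto.
\end{prop}

\begin{proof}
Only small $x$ matter. We treat three groups of components.

(i) On $\tH$ let $\sigma=\sgn\tS$ and $\Lambda=\sigma\tS$, so that
$\Lambda\ge c>0$. For $v,v_1\in\cD(\tS)$ we have, with $C$ independent of $x$,
\[
 |\la v_1,\tA(x)v\ra|\le C\la\Lambda v_1,v_1\ra^{1/2}\la\Lambda v,v\ra^{1/2}.
\]
This is obvious for uniformly bounded $\tA$. In general it follows from (A3)
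by interpolation (the Heinz--Kato inequality \cite{K}). Take $v_1=\sigma v$.
Since $xq(x)\to\infty$, we get for small $x$
\[
 \RE\Bigl\la\sigma v,\Bigl(q\tS+\frac1x\tA\Bigr)v\Bigr\ra
 \ge\Bigl(q-\frac Cx\Bigr)\la\Lambda v,v\ra\ge\frac1x\,|v|^2 .
\]
Lemma \ref{hardy}, with $f$ the $\tH$-component of $Du$, shows that
$\tilde u/x\in L^2$.

(ii) On the sum of the eigenspaces of $S$ with $|\alpha s|>\frac12$,
condition \eqref{coercive} holds with $\sigma=\sgn S$ and
$K=\min\{|\alpha s|:s\in\operatorname{spec}S,\ |\alpha s|>\frac12\}$. So this
component of $u/x$ is in $L^2$ as well.

(iii) There remain finitely many scalar components $u_s$, with $a=\alpha s$
in $[-\frac12,\frac12]$. They satisfy $(x^au_s)'=x^af_s$ with $f_s\in L^2$.
We integrate and use the Cauchy--Schwarz inequality. For $a>-\frac12$ we
obtain $u_s=c_sx^{-a}+O(x^{1/2})$, and $c_s=0$ if $a=\frac12$ because
$u_s\in L^2$. For $a=-\frac12$ we obtain $u_s=O(|x\log x|^{1/2})$. Hence the
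limit $\Phi u$ exists and \eqref{exp} holds.

Finally, let $c\in H_0$ and let $\chi(x)$ be a cut-off function which equals
$1$ near $0$. Then $\chi x^{-\alpha S}c$ lies in $\cD(D_{\max})$ and is mapped
to $c$.
\end{proof}

Applied to $-D^t$, the proposition yields a surjection
$\Phi':\cD(D^t_{\max})\to H_0$, given by $\Phi'v=\lim x^{-\alpha S}v_0(x)$.
Fix $\theta\in(0,\frac12)$ such that $|\alpha s|+\theta<\frac12$ for all
eigenvalues of $S|H_0$. By \eqref{exp},
\begin{equation}\label{theta}
 x^{-\theta}u\in L^2(U)\qquad
 \text{for all $u$ in $\cD(D_{\max})$ or in $\cD(D^t_{\max})$.}
\end{equation}

\begin{theorem}\label{class}
The map $\Phi$ induces an isomorphism $\cD(D_{\max})/\cD(D_{\min})\cong H_0$.
The closed operators between $D_{\min}$ and $D_{\max}$ are exactly the
restrictions $D_W$ of $D_{\max}$ to $\Phi^{-1}(W)$, for subspaces
$W\subset H_0$. Moreover $(D_W)^*=D^t_{W^\perp}$, where $W^\perp=H_0\ominus W$.
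\end{theorem}

\begin{proof}
Let $u\in\cD(D_{\max})$ and $v\in\cD(D^t_{\max})$, and put
\begin{align*}
 R(x)&:=\la u(x),v(x)\ra-\la\Phi u,\Phi'v\ra\\
 &\phantom{:}=\la u-x^{-\alpha S}\Phi u,\,v\ra
   +\la x^{-\alpha S}\Phi u,\,v-x^{\alpha S}\Phi'v\ra .
\end{align*}
By \eqref{exp} with $\gamma=1-\theta$ and by \eqref{theta}, the function
$R(x)/x$ is integrable. By \eqref{green}, $R$ has a limit at $0$. This limit
must therefore vanish, and so
\[
 (Du,v)-(u,D^tv)=-\la\Phi u,\Phi'v\ra .
\]
Since $D_{\min}=(D^t_{\max})^*$ and $\Phi'$ is onto, we conclude that
$\cD(D_{\min})=\ker\Phi$. As $\Phi$ is onto, the quotient is $H_0$. It has
finite dimension, so every intermediate domain is closed. The same identity
gives the adjoint.
\end{proof}

\begin{theorem}\label{fred}
Every $D_W$ is Fredholm, and $\ind D_W=\ind D_{\min}+\dim W$.
\end{theorem}

\begin{proof}
By \eqref{theta} and the closed graph theorem,
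$\|u\|_{L^2((0,\rho)\times N)}\le C\rho^\theta\|u\|_{\cD(D_{\max})}$ for all
$\rho\le\epsilon$. Together with Rellich's lemma on $M_\rho$, this shows that
$\cD(D_{\max})$ embeds compactly into $L^2$. Hence $D_W$ has finite
dimensional kernel and closed range. The same holds for its adjoint
$D^t_{W^\perp}$, so $D_W$ is Fredholm. The formula follows because
$\cD(D_{\min})$ has codimension $\dim W$ in $\cD(D_W)$.
\end{proof}

\section{Index computations}

In view of Theorem \ref{fred} it is enough to consider $S$-invariant
subspaces $W\subset H_0$. For the geometric operators every $W$ is invariant.
Fix $r\in(0,\epsilon]$ and put
\[
 \cB_W=H_-\oplus W\oplus\tH_-,\qquad\text{so that}\qquad
 \cB_W^\perp=H_+\oplus W^\perp\oplus\tH_+ .
\]
For a closed subspace $\cB\subset L^2(G)$ let
\[
 \cN(D,\cB)=\{u\in H^1(E|M_r):\ Du=0,\ u(r)\in\cB\},
\]
and define $\cN(D^t,\cB)$ likewise.

\begin{lemma}\label{match}
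If $\tA=0$ on $(0,r)$, then restriction to $M_r$ gives isomorphisms
\[
 \ker D_W\cong\cN(D,\cB_W),\qquad \ker(D_W)^*\cong\cN(D^t,\cB_W^\perp).
\]
\end{lemma}

\begin{proof}
The second assertion is the first one for $-D^t$ and $W^\perp$. Let
$u\in\ker D_W$. On $(0,r]$ its components in orthonormal eigenbases of $S$
and $\tS$ are
\begin{equation}\label{modes}
 u_s(x)=u_s(r)\exp\Bigl(s\int_x^rp\Bigr),\qquad
 \tilde u_s(x)=\tilde u_s(r)\exp\Bigl(s\int_x^rq\Bigr).
\end{equation}
So the restriction map is injective. By (A2), the exponentials belonging to
$H_+$ and $\tH_+$ are not square integrable, and $\Phi u=\kappa^Su_0(r)$ for a
constant $\kappa>0$. As $W$ is $S$-invariant, it follows that $u(r)\in\cB_W$.

Conversely, extend $u\in\cN(D,\cB_W)$ to $M$ by \eqref{modes}. The
exponentials with $s<0$ are at most $1$. Only finitely many others occur, and
they belong to $H_0$. Hence $u\in L^2$. For a test section $\phi$, formula
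\eqref{green} gives $(u,D^t\phi)_{M_r}=\la u(r),\phi(r)\ra$. Componentwise
integration by parts gives $-\la u(r),\phi(r)\ra$ for the integral over
$(0,r)\times N$. Thus $D_{\max}u=0$, and $\Phi u=\kappa^Su_0(r)\in W$.
\end{proof}

\begin{theorem}\label{reduce}
If $\sup_x\|\tA(x)\|<\infty$, then
$\ind D_W=\dim\cN(D,\cB_W)-\dim\cN(D^t,\cB_W^\perp)$.
\end{theorem}

\begin{proof}
Let $Vu=x^{-1}\tA(x)\tilde u$ on $(0,r)\times N$ and $Vu=0$ on $M_r$. The
operators $D-\lambda V$, $0\le\lambda\le1$, all belong to the class of
Section 2. By Proposition \ref{asym}, $V$ maps the maximal domain of each of
them into $L^2$. So these domains coincide, and $V$ is bounded on them by the
closed graph theorem. The maps $\Phi$ coincide as well. By Theorem
\ref{fred}, the operators $(D-\lambda V)_W$ form a continuous path of Fredholm
operators $\cD(D_W)\to L^2$, so they have the same index. Now apply Lemma
\ref{match} to $D-V$, which equals $D$ on $M_r$.
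\end{proof}

\begin{remark}
Lemma \ref{match} also contains the deformation theorem of
\cite[Section 4]{LP}. Let $\tA=0$ and $r=\epsilon$, and let $D_\delta$ be the
extension for which $W$ is the negative subspace of $S|H_0$. Then $\cB_W$ is
the negative spectral subspace of $S\oplus\tS$. So, up to isomorphism, the
kernel and the cokernel of $D_\delta$ depend only on $D|M_\epsilon$, $S$ and
$\tS$, and not on $\alpha$, $p$ or $q$. This includes the cone, where
$p=q=1/x$ near $0$. Indeed, Section 3 uses \eqref{nf} only near $0$, so it
applies with $S\oplus\tS$ in the role of $S$, and \eqref{modes} is unchanged.
\end{remark}

From now on $D$ is one of the geometric operators. We need the following form
of the Atiyah--Patodi--Singer theorem. See \cite[Sections 3 and 4]{APS},
\cite{BW}, and \cite{G} for the local densities.

\begin{theorem}[Atiyah, Patodi, Singer]\label{aps}
Let $h$ be constant near $r$, so that the compact manifold $M_r$ is a product
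near its boundary. Then
$D:\{u\in H^1(E|M_r):u(r)\in\tH_-\}\to L^2(F|M_r)$ is Fredholm. The orthogonal
complement of its range is $\cN(D^t,\tH_-^\perp)$, and its index is
\[
 \int_{M_r}\omega-\tfrac12\bigl(\eta(B)+\dim\ker B\bigr).
\]
\end{theorem}

The tangential operator here is $B/h(r)$. The positive factor changes neither
the spectral subspaces nor the eta invariant.

\begin{lemma}\label{forms}
There is a smooth function $P$ on $\mathbb R$, independent of $h$, such that
\[
 \int_{(a,b)\times N}\omega=P(h'(b))-P(h'(a))\qquad(0<a<b\le\epsilon).
\]
For $h=x^\alpha$ with $\alpha>1$, the density $\omega$ is integrable over $M$.
\end{lemma}

\begin{proof}
Let $(e_i)$ be a local orthonormal frame of $N$, with dual frame $(e^i)$ and
connection forms $\omega^N_{ij}$. In the frame $(\partial_x,h^{-1}e_i)$ the
Levi-Civita connection of $g$ has the forms $\omega_{ij}=\omega_{ij}^N$ and
$\omega_{i0}=h'(x)e^i$. It is therefore the pull-back, under
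$(x,y)\mapsto(h'(x),y)$, of a fixed metric connection on the bundle
$\mathbb R\oplus TN$ over $\mathbb R\times N$. Write the corresponding
characteristic form of that connection as $dt\wedge\Omega_t$. By naturality,
$\omega=h''(x)\,dx\wedge\Omega_{h'(x)}$. So we may take $P$ with
$P'(t)=\int_N\Omega_t$. For $h=x^\alpha$ the function $h'$ is bounded and
$h''$ is integrable.
\end{proof}

\begin{theorem}\label{main}
Let $D$ be a geometric operator on a manifold with metric horns. Then for
every subspace $W\subset H_0$,
\[
 \ind D_W=\int_M\omega-\tfrac12\,\eta(B)
 +\tfrac12\bigl(\dim H_--\dim H_+\bigr)+\dim W-\tfrac12\dim H_0 .
\]
\end{theorem}

\begin{proof}
Let $r=\epsilon/2$. Choose a smooth nondecreasing function $h_1$ which equals
$h=x^\alpha$ near $0$ and near $\epsilon$ and is constant near $r$. Insert
$(1-\lambda)h+\lambda h_1$, $0\le\lambda\le1$, into \eqref{geo}. The resulting
elliptic operators agree outside a compact set, and their coefficients depend
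continuously on $\lambda$. By interior regularity and Theorem \ref{fred},
they form a continuous path of Fredholm operators on the fixed domain
$\cD(D_W)$. So we may compute the index with $h_1$ in place of $h$. Let
$\omega_1$ be the corresponding density. Since $h_1'(r)=0=\lim_{x\to0}h'(x)$,
Lemma \ref{forms} gives
\[
 \int_{M_r}\omega_1=\int_{M_\epsilon}\omega+P(h'(\epsilon))-P(0)=\int_M\omega .
\]

Now enlarge the boundary condition $\tH_-$ of Theorem \ref{aps} to $\cB_W$.
This adds the finite dimensional space $H_-\oplus W$ of smooth boundary
values, so the index grows by $\dim H_-+\dim W$. The new operator has kernel
$\cN(D,\cB_W)$. By \eqref{green}, the orthogonal complement of its range
consists of those $v\in\cN(D^t,\tH_-^\perp)$ with $v(r)\perp H_-\oplus W$,
that is, of $\cN(D^t,\cB_W^\perp)$. By Theorem \ref{reduce} its index is
$\ind D_W$. Hence
\[
 \ind D_W=\int_M\omega-\tfrac12\bigl(\eta(B)+\dim H\bigr)+\dim H_-+\dim W .
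\]
It remains to substitute $\dim H=\dim H_-+\dim H_0+\dim H_+$.
\end{proof}

\section{Application to the Spin--Dirac operator}

Here $A=0$, so $H_0=\ker D_N$ and $H_\pm=0$. Theorems \ref{class}, \ref{fred}
and \ref{main} become the following statement.

\begin{theorem}
Let $M$ be an even dimensional spin manifold with metric horns, and let
$b=\dim\ker D_N$. The closed extensions of $D^+$ correspond bijectively to the
subspaces $W\subset\ker D_N$. Each of them is Fredholm, and
\[
 \ind D^+_W=\int_M\hat A-\frac{\eta(D_N)}2+\dim W-\frac b2 .
\]
In particular,
$\ind D^+_{\max/\min}=\int_M\hat A-\frac12\eta(D_N)\pm\frac b2$.
\end{theorem}

\section{Application to the Gau{\ss}--Bonnet and Signature operators}

For both operators $H$ is the space of harmonic forms on $N$, and
$H_0=\cH^{n/2}(N)$. This space is zero when $n$ is odd.

\begin{theorem}
Let $M$ be a manifold with metric horns. The closed extensions of
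$D_{\rm GB}$ correspond bijectively to the subspaces $W\subset\cH^{n/2}(N)$,
and each of them is Fredholm. If $m$ is even, there is only one, and
\[
 \ind D_{\rm GB}=\int_Me+\frac12\Bigl(\sum_{j=0}^{m/2-1}(-1)^jb_j(N)
 -\sum_{j=m/2}^n(-1)^jb_j(N)\Bigr).
\]
\end{theorem}

\begin{proof}
The first assertions are Theorems \ref{class} and \ref{fred}. The operator
$B=d_N+d_N^t$ anticommutes with the parity of forms, so $\eta(B)=0$. The
eigenvalue $(-1)^j(j-\frac n2)$ of $S$ on $\cH^j(N)$ has sign $-(-1)^j$ for
$j<\frac n2$ and sign $(-1)^j$ for $j>\frac n2$. Hence
\[
 \dim H_--\dim H_+=\sum_{j<n/2}(-1)^jb_j(N)-\sum_{j>n/2}(-1)^jb_j(N),
\]
and Theorem \ref{main} gives the formula.
\end{proof}

For odd $m$ the same computation evaluates $\ind D_{{\rm GB},W}$. One replaces
$\int_Me$ by $\dim W-\frac12b_{n/2}(N)$ and sums over $j<n/2$ and $j>n/2$.

\begin{theorem}
Let $M$ be an oriented $4k$-dimensional manifold with metric horns. Then
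$D_{\rm S}$ has a unique closed extension, which is Fredholm, and
\[
 \ind D_{\rm S}=\int_ML_k-\eta(N).
\]
Here $\eta(N)$ is the eta invariant of the operator on even forms which acts
on $\Omega^{2j}(N)$ as $(-1)^{k+j+1}({*}d_N-d_N{*})$.
\end{theorem}

\begin{proof}
Since $n$ is odd, $H_0=0$. The eigenvalue of $S$ on $\cH^j(N)$ is
$\frac n2-j$, so the Hodge star exchanges $H_+$ and $H_-$. The operator $B$
preserves the parity of forms. Its even part is the operator in the
statement, and its odd part is unitarily equivalent to the even part
\cite[Section 4]{APS}. Thus $\eta(B)=2\eta(N)$, and Theorems \ref{class},
\ref{fred} and \ref{main} give the result.
\end{proof}

\end{document}
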